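\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Sharp Threshold for the Restricted Isometry Property of Subsampled Fourier Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$ and sample random rows of the $N\times N$ Fourier matrix over $\F_p^n$. Let $k$ be a power of $p$ with $k\to\infty$ and $k\le N^{1-\Omega(1)}$. We find the exact limits of the restricted isometry constants of order $k$. In particular, the $(k,\eps)$-restricted isometry property has a sharp threshold at
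\[
\frac{k\log k\,\log(N/k)}{((1+\eps)\log(1+\eps)-\eps)\log p}
\]
rows. We also prove a hitting time theorem. With high probability, $\ell_1$-minimization starts to recover all $\lceil k/2\rceil$-sparse vectors at the very row that makes the sample meet every affine subspace of codimension $\log_p k$. Before that row, no algorithm can recover them all.
\end{abstract}
\maketitle

\section{Introduction}

A matrix $M\in\C^{q\times N}$ has the $(k,\eps)$-restricted isometry property if
\[
\bigl|\,\|Mv\|_2^2-\|v\|_2^2\,\bigr|\le\eps\|v\|_2^2
\]
whenever $v$ is $k$-sparse, that is, supported on at most $k$ coordinates. Cand\`es and Tao~\cite{CT05} introduced it as a sufficient condition for recovering every sparse $v$ from $Mv$ by $\ell_1$-minimization.

A central example is obtained by sampling $q$ rows of a Fourier matrix. For constant $\eps$, the first bound $q=O(k\log^6N)$ of~\cite{CT06} was lowered in~\cite{RV08,CGV13,B14}, and then to $O(k\log^2k\log N)$ by Haviv and Regev~\cite{HR17}. Recently Burstein, Iosevich, and Krause~\cite{BIK26} reached $O(k\log k\log(N/k))$.

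Over $\F_p^n$ with $p$ fixed, which includes the Hadamard matrix, this is the right order. The lower bound is due to Rao~\cite{R19} and, independently, to B{\l}asiok, Lopatto, Luh, and Marcinek; see their joint paper~\cite{BLLMR23}. It comes from one obstruction: if the sample misses an affine subspace of codimension $\log_pk$, then the kernel of $M$ contains a $k$-sparse vector. The upper bounds make no use of subspaces, so these results do not say what actually causes the property to fail, whether the transition is sharp, or where it occurs.

We show that subspaces account for everything. Throughout, a prime $p$ and a number $\kappa>0$ are fixed, $N=p^n$, and
\[
k\to\infty,\qquad k\le N^{1-\kappa},\qquad L:=\frac{\log k\,\log(N/k)}{\log p}.
\]
When $k$ is a power of $p$, there are $\Theta(e^L)$ subspaces of size $k$. Let $A_{x,\xi}=e^{2\pi\ii\langle x,\xi\rangle/p}$ for $x,\xi\in\F_p^n$. Let $M$ consist of $q$ independent uniformly random rows of $A$, divided by $\sqrt q$. Put $h(t)=t\log t-t+1$, with $h(0)=1$.

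\begin{theorem}\label{thm:rip}
Let $k$ be a power of $p$ and let $q=(c+o(1))kL$ for a constant $c>0$. Then the minimum and the maximum of $\|Mv\|_2^2$ over $k$-sparse unit vectors converge in probability to the two endpoints of the interval
\[
\{t\ge0: h(t)\le1/c\}.
\]
In particular, for fixed $0<\eps<1$, the probability of the $(k,\eps)$-restricted isometry property tends to $1$ if $c>1/h(1+\eps)$, and to $0$ if $c<1/h(1+\eps)$.
\end{theorem}

For sparse recovery we can name the exact row at which the transition happens.

\begin{theorem}\label{thm:hit}
Let $k$ be a power of $p$, and sample the rows one at a time. Let $\tau_1,\tau_2,\tau_3$ be the first times at which, respectively,
\begin{enumerate}
\item the sampled row indices meet every affine subspace of codimension $\log_pk$;
\item every $k$ columns of $M$ are linearly independent;
\item every $\lceil k/2\rceil$-sparse $v\in\C^N$ is the unique minimizer of $\|u\|_1$ subject to $Mu=Mv$.
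\end{enumerate}
With probability $1-o(1)$,
\[
\tau_1=\tau_2=\tau_3=(1+o(1))kL.
\]
If also $k\ge\log^2N$, and $\Gamma$ is the number of affine subspaces in (1), then for every fixed real $t$,
\[
\Pr[\tau_3\le k(\log\Gamma+t)]\to\exp(-e^{-t}).
\]
\end{theorem}

Thus, for these matrices, linear programming needs not one row more than exhaustive search. This differs from the Gaussian case. There $2s$ rows determine all $s$-sparse vectors, while $\ell_1$-minimization needs $\Omega(s\log(N/s))$ rows~\cite{FPRU10}.

Section~\ref{sec:main} opens with a more general form of the upper bound, which covers all vectors and all $k$. To prove it we view $Av$ as a function on $\F_p^n$, normalized by $\|v\|_1\le1$, and treat its large and small values separately. Standard additive combinatorics traces the large values to a bounded number of subspaces. The main work is to show that the small values contribute $o(1)$, whereas the method of~\cite{BIK26} bounds their contribution by a constant. The gain comes from Claim~\ref{claim:chars}: from any set of characters one can remove a part with a short description so that the sum of the rest has light tails.

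\subsection{Related Work}

Approximating $Av$ one scale at a time is the approach of~\cite{B14,HR17}. The idea of charging all scales to a single relative entropy potential is from~\cite{BIK26}, and Claim~\ref{claim:descent} is a variant of their descent. Our lower bound sharpens the second moment arguments of~\cite{R19,BLLMR23}, which follow the coupon collector bound of Bandeira, Lewis, and Mixon~\cite{BLM18}. We also borrow Maurey's sampling argument, Stein's identity, the products of Salem and Zygmund~\cite{SZ47}, and hashing with medians~\cite{CCF04}. The end of the proof of Claim~\ref{claim:rigid} is in the spirit of work on near-extremizers of Young's inequality~\cite{F77,ET12}.

For Gaussian matrices and fixed or small $k$, asymptotics of the restricted isometry constants appear in~\cite{CJL21,DJPY26}. We know of no earlier result of this kind for subsampled Fourier matrices with growing $k$.

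\section{Notation}

Logarithms are natural. Write $G=\F_p^n$ and $\chi_\xi(x)=A_{x,\xi}$. A function on $G$ is expanded as $f=\sum_\xi\hat f(\xi)\chi_\xi$, and we put $f_S=\sum_{\xi\in S}\hat f(\xi)\chi_\xi$. Let $Q$ be the sequence of sampled row indices, $\mu_Q$ its empirical measure, and $\mu$ the uniform probability measure on $G$. For a measure $\nu$ we write $\nu(g)$ for the integral of $g$ and $\nu(|g|>t)$ for the measure of the indicated set. If $\hat f=v$, then $\|v\|_2^2=\mu(|f|^2)=:\|f\|_2^2$ and $\|Mv\|_2^2=\mu_Q(|f|^2)$. Let
\[
\B=\{f:\ \|\hat f\|_1\le1,\ \|f\|_2^2\le1/k\}.
\]
If $f\in\B$, then $|f|\le1$ and $f_S\in\B$ for every $S$.

Unless we say otherwise, $q=(c+o(1))kL$ and implied constants depend only on $p,\kappa,c$. Note that $L=\Theta(n\log k)$, so $n=o(L)$. An event holds \emph{with high probability} if its probability is $1-o(1)$.

\begin{definition}
The \emph{cells} of a subspace $V\subseteq G$ are the cosets of $V^\perp$. Following~\cite{R19}, $Q$ \emph{shatters} $V$ if it meets all the cells of $V$.
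\end{definition}

Each cell has measure $1/|V|$. A function $f$ is constant on the cells exactly when $\hat f$ is supported on $V$.

\section{Proof of Main Result}\label{sec:main}

The upper bounds all rest on the following inequality, in which $k$ need not be a power of $p$.

\begin{theorem}\label{thm:main}
Fix $c,\eps>0$ and $\theta\in\mathbb R$, and let $q=(c+o(1))kL$. With high probability, every $v\in\C^N$ satisfies
\[
\theta\|Mv\|_2^2\le(e^\theta-1+\eps)\|v\|_2^2+\Bigl(\frac1c+\eps\Bigr)\frac{\|v\|_1^2}{k}.
\]
\end{theorem}

\subsection{Sums of Characters}

Listing $s$ characters takes about $s\log_2 N$ bits, and their sum exceeds $T\sqrt s$ on a set of measure at most $T^{-2}$. Our first claim trades an $O(1/D)$ fraction of this description for a tail bound of $O(D/T^4)$.

\begin{claim}\label{claim:chars}
Fix integers $D,T\ge1$. If $s$ and $n$ are large enough, there is a family $\mathcal F$ of subsets of $G$ with $\log|\mathcal F|\le5s\log N/D$ such that every $S\subseteq G$ with $|S|\le s$ has a subset $S'\in\mathcal F$ satisfying
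\[
\mu\Bigl(\Bigl|\sum_{\xi\in S\setminus S'}\chi_\xi\Bigr|>T\sqrt s\Bigr)\le\frac{600D}{T^4}.
\]
\end{claim}

\begin{proof}
We delete elements in stages and count the possibilities for the deleted set. The letter $S$ always denotes what remains, and $s$ does not change. Let $\gamma=\gamma(D,T)>0$ be a small constant, chosen in Step 3.

\emph{Step 1: popular sums and differences.}
Given a symmetric set $P\ni0$, call $\xi,\xi'\in S$ \emph{neighbors} if $\xi-\xi'\in P$ or $\xi+\xi'\in P$. Every element is its own neighbor. We arrange that
\begin{enumerate}
\item[(a)] every element of $S$ has at most $D$ neighbors;
\item[(b)] every $\eta\in G$ lies in $\{\pm\xi\pm\xi'\}$ for at most $\gamma s$ ordered pairs of non-neighbors $\xi,\xi'\in S$.
\end{enumerate}
Start with $P=\{0\}$. If (a) fails at $\xi$, delete all neighbors of $\xi$. If (a) holds and (b) fails at $\eta$, add $\pm\eta$ to $P$. Repeat until both hold.

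No element ever has more than $D+4$ neighbors. Charging each pair to the element deleted first, we see that at most $2(D+4)s$ ordered pairs are ever neighbors. Each enlargement of $P$ creates at least $\gamma s$ such pairs, so $|P|=O_{D,\gamma}(1)$. There are at most $s/D$ deletions, each specified by $\xi$ and a subset of $\pm\xi+P$. For large $s$ and $n$, the logarithm of the number of possible deleted sets is therefore at most $2s\log N/D$. We now freeze $P$. Further deletions preserve (a) and (b).

\emph{Step 2: heavy tails give many large correlations.}
Suppose the sum over $S$ violates the required bound. For $z\in\{1,\ii\}$ let $\phi_\xi=\Re(z\chi_\xi)$, and put
\[
F=\frac1{\sqrt s}\sum_{\xi\in S}\phi_\xi,\qquad
W=\frac1s\sum_{\xi,\xi'\text{ neighbors}}\phi_\xi\phi_{\xi'}.
\]
Then $\|F\|_2\le1$ and $|W|\le D$. We can choose $z$ so that $\mu(|F|>T/2)\ge300D/T^4$.

Fix a smooth, odd, compactly supported $\psi$ that is non-negative on $[0,\infty)$, equals $0$ on $[0,T/4]$, equals $1$ on $[T/2,T^2]$, and has $|\psi'|\le8/T$. By Chebyshev's inequality,
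\[
\mu(F\psi(F))-\mu(W\psi'(F))\ge\frac T2\cdot\frac{300D-1}{T^4}-\frac{8D}T\cdot\frac{16}{T^2}\ge\frac1{T^3}.
\]
The left side is the integral of
\[
\Delta(u)=\mu(Fe^{\ii uF})-\ii u\,\mu(We^{\ii uF})
\]
against the rapidly decaying Fourier transform of $\psi$. Both $|\Delta(u)|$ and $|\Delta'(u)|$ are at most $1+D+D|u|$. Hence there are $b,U>0$ and a finite subset of $[-U,U]$, all depending only on $D$ and $T$, such that $|\Delta(u)|\ge2b$ for some $u$ in this finite set. Fix that $u$. For the rest of this step, implied constants depend only on $D$ and $U$.

Let $S(\xi)$ be the set of non-neighbors of $\xi$ in $S$, and define
\[
\Pi^u_Y=\prod_{\xi\in Y}\Bigl(1+\frac{\ii u\phi_\xi}{\sqrt s}\Bigr),\qquad
y_\xi=\sqrt s\,\mu\bigl(\phi_\xi\Pi^u_{S(\xi)}\bigr).
\]
We have $|\Pi_Y^u|\le e^{u^2/2}$ for $Y\subseteq S$. By (a),
\begin{equation}\label{eq:cavity}
\Pi^u_S-\Pi^u_{S(\xi)}=\Pi_S^u\cdot\frac{\ii u}{\sqrt s}\sum_{\xi'\in S\setminus S(\xi)}\phi_{\xi'}+O(1/s).
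\end{equation}
Multiplying by $\phi_\xi/\sqrt s$, summing over $\xi\in S$, and integrating gives
\[
\mu(F\Pi_S^u)-\ii u\,\mu(W\Pi_S^u)=\frac1s\sum_{\xi\in S}y_\xi+O(s^{-1/2}).
\]
Taking logarithms shows that $\Pi_S^u=\exp(\ii uF+u^2\Sigma/2+O(s^{-1/2}))$, where $\Sigma=s^{-1}\sum_{\xi\in S}\phi_\xi^2\in[0,1]$. Now $2\phi_\xi^2=1+\Re(z^2\chi_{2\xi})$. So $\Sigma$ is constant if $p=2$, and is within $s^{-1/2}$ of $|S|/(2s)$ in $L^2(\mu)$ if $p$ is odd. In both cases $\|\Pi_S^u-ae^{\ii uF}\|_2=O(s^{-1/2})$ for a number $a\ge1$. It follows that $\sum|y_\xi|\ge bs$ for large $s$.

On the other hand, \eqref{eq:cavity} gives $y_\xi=\sqrt s\,\mu(\phi_\xi\Pi_S^u)+O(1)$, so $\sum|y_\xi|^2=O(s)$ by Parseval's identity. By Cauchy--Schwarz, at least $ws$ elements of $S$ have $|y_\xi|\ge b/2$, where $w=w(D,T)\in(0,1]$ does not depend on $\gamma$.

\emph{Step 3: a small sample finds these elements.}
Let $\rho=w/(2D(D+2))$, and let $R$ contain each element of $S$ independently with probability $\rho$. Put
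\[
\Psi=\Pi_R^{u/\rho},\qquad X_\xi=\sqrt s\,\mu\bigl(\phi_\xi\Pi^{u/\rho}_{R\cap S(\xi)}\bigr).
\]
Then $|\Psi|\le K:=e^{U^2/(2\rho^2)}$ and $\E X_\xi=y_\xi$. By the Efron--Stein inequality,
\[
\Var X_\xi\le\frac{U^2}\rho\sum_{\xi'\in S(\xi)}\E\bigl|\mu\bigl(\phi_\xi\phi_{\xi'}\Pi^{u/\rho}_{(R\cap S(\xi))\setminus\{\xi'\}}\bigr)\bigr|^2
\le\frac{2U^2}\rho\sum_{\xi'\in S(\xi)}\E|\mu(\phi_\xi\phi_{\xi'}\Psi)|^2.
\]
For the second inequality, note that $(R\cap S(\xi))\setminus\{\xi'\}$ has the law of $R$ conditioned to avoid at most $D+1$ given elements, and this event has probability at least $1/2$.

We have $|\mu(\phi_\xi\phi_{\xi'}\Psi)|^2\le\sum_{\eta\in\{\pm\xi\pm\xi'\}}|\hat\Psi(\eta)|^2$. So (b) and Parseval's identity give
\[
\sum_{\xi\in S}\Var X_\xi\le2U^2K^2\gamma s/\rho.
\]
Choose $\gamma$ so small that, by Chebyshev's inequality, the expected number of $\xi$ with $|X_\xi-y_\xi|>b/4$ is at most $\rho s$. Call $\xi$ \emph{bad} if this happens or if $\xi$ has a neighbor in $R$. For some outcome, $|R|$ plus the number of bad elements is at most $(D+2)\rho s=ws/(2D)$.

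If $\xi$ is not bad, then $X_\xi=\sqrt s\,\mu(\phi_\xi\Psi)$. Hence at least $ws/2$ elements of $S$ lie in
\[
\Lambda=\{\xi\in G:\ \sqrt s\,|\mu(\phi_\xi\Psi)|\ge b/4\}.
\]
The set $\Lambda$ is determined by $(z,u,R)$, and $|\Lambda|\le16K^2s/b^2$ by Parseval's identity. Delete $S\cap\Lambda$. The logarithm of the number of possibilities for this set is at most $ws\log(N+1)/(2D)+O_{D,T}(s)$.

After at most $2/w$ rounds of Steps 2 and 3 the required bound holds. For large $n$, these rounds add at most $2s\log N/D$ to the logarithm of the count.
\end{proof}

Maurey's argument approximates the functions in $\B$ to accuracy $\lambda$, at most points, by a set of size $\exp(O(\lambda^{-2}L))$. We next replace the $O$ by a factor that tends to zero with $\lambda$.

\begin{claim}\label{claim:net}
For every $\eps>0$ there is $\lambda_*>0$ such that the following holds for all large $k$ and all $0<\lambda\le\lambda_*$. There is $\mathcal N\subseteq\B$ with $\log|\mathcal N|\le\eps\lambda^{-2}L$ such that for each $f\in\B$, some $g\in\mathcal N$ satisfies
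\[
\mu(|f-g|>\lambda)\le\frac\eps{k\lambda^2}.
\]
\end{claim}

\begin{proof}
Call a class of functions \emph{cheap} if it has this property without the requirement $\mathcal N\subseteq\B$. Because $\eps$ is arbitrary, constant factors in the accuracy do not matter, and a sum of boundedly many cheap classes is cheap. It is enough to show that $\B$ is cheap, since each useful $g$ can then be replaced by a member of $\B$ that it approximates.

We first treat the functions $f=k^{-1}\sum_{\xi\in S}\chi_\xi$ with $|S|\le k$. Let $0<\delta<1/600$, let $T\ge16$ be an integer that is large in terms of $\delta$, and let $D=\lfloor\delta T^2\rfloor$. If $k\lambda^2\le T^2$, the whole class has size at most $(N+1)^k=\exp(o(\lambda^{-2}L))$. Otherwise choose $j\ge0$ with
\[
T^2/\lambda^2\le s:=k/p^j<pT^2/\lambda^2.
\]
If $\lambda_*$ is small enough, Claim~\ref{claim:chars} provides a family $\mathcal F$ for sets of size at most $2s$.

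Choose a uniformly random affine map $G\to\F_p^j$, and let $R$ be its zero set in $S$. The events $\xi\in R$ are pairwise independent. So $Y(x)=s^{-1}\sum_{\xi\in R}\chi_\xi(x)$ has mean $f(x)$ and variance at most $1/s$, and each of the events $|Y(x)-f(x)|>\lambda$ and $|R|>2s$ has probability at most $T^{-2}$. If $|R|\le2s$, take the subset $R'\in\mathcal F$ given by Claim~\ref{claim:chars}, and set
\[
Y'=\frac1s\sum_{\xi\in R'}\chi_\xi,\qquad Z=\{|Y-Y'|>2\lambda\}.
\]
If $|R|>2s$, set $Y'=0$ and $Z=\emptyset$. In both cases $\mu(Z)\le600D/T^4\le T^{-2}$.

Let $\pi(x)=\Pr[x\in Z]$, and let $V$ be the kernel of the linear part of the map. The set $R$ lies in a coset of $V$, so $|Y-Y'|$ is constant on the cells of $V$, and $\widehat{\one_Z}$ is supported on $V$. A given $\eta\ne0$ lies in $V$ with probability $p^{-j}$. By Cauchy--Schwarz, $|\hat\pi(\eta)|^2\le p^{-j}\E|\widehat{\one_Z}(\eta)|^2$. Summing over $\eta\neq0$,
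\begin{equation}\label{eq:pi}
\|\pi-\mu(\pi)\|_2^2\le p^{-j}\cdot\frac{600D}{T^4}\le\frac{600p\delta}{k\lambda^2}.
\end{equation}

Take $m=\lceil4\log k/\log T\rceil\ge4$ independent copies of $Y'$. Let $g$ be their pointwise median, computed separately for real and imaginary parts. Write $e(x)=|\pi(x)-\mu(\pi)|$. One copy differs from $f(x)$ by more than $3\lambda$ with probability at most $3T^{-2}+e(x)$. Therefore
\[
\Pr[|g(x)-f(x)|>5\lambda]\le\min\bigl\{1,(12T^{-2}+4e(x))^{m/2}\bigr\}\le k^{-2}+256e(x)^2,
\]
as one sees by separating the cases $e(x)\le T^{-2}$ and $e(x)>T^{-2}$. By~\eqref{eq:pi}, some outcome has $\mu(|f-g|>5\lambda)=O(\delta/(k\lambda^2))$. The logarithm of the number of possible $g$ is at most
\[
m\log(|\mathcal F|+1)=O\Bigl(\frac{\lambda^{-2}L}{\delta\log T}\Bigr)\le\delta\lambda^{-2}L.
\]
So this class is cheap.

Now let $f\in\B$ and $0<\delta<1$. The coefficients larger than $1/(\delta k)$ in absolute value have $\ell_1$-norm at most $\delta$. That part of $f$ is a convex combination of $0$ and the functions $2\delta z\chi_\xi$ with $z\in\{\pm1,\pm\ii\}$. By Hoeffding's inequality, an average of $O(1+\delta^2\lambda^{-2}\log k)$ of these functions approximates it within $\lambda$ outside a set of measure $k^{-2}$. There are $\exp(O(\delta^2\lambda^{-2}L+n))$ such averages.

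Round the real and imaginary parts of the other coefficients towards zero, to multiples of $\delta/k$. The error has squared $L^2$-norm at most $2\delta/k$, so it exceeds $\lambda$ on a set of measure at most $2\delta/(k\lambda^2)$. What is left is a sum of $O_\delta(1)$ functions $\delta zk^{-1}\sum_{\xi\in S}\chi_\xi$ with $|S|\le k$, and these sums form a cheap class. As $\delta$ is arbitrary, $\B$ is cheap.
\end{proof}

\subsection{Small Values}

There are about $\log k$ scales, and Claim~\ref{claim:net} can be afforded at only a bounded number of them. We now show that this suffices.

We generate $Q$ in two stages. First draw $nk^{20}$ independent uniform points. They form a multiset $\Omega$, whose repeated points we regard as distinct. Then let $Q$ be a uniformly random $q$-element subset of $\Omega$. This does not change the law of $\mu_Q$. With high probability,
\begin{align}
|\mu_\Omega(\chi_\xi)|&\le k^{-5}&&\text{for all }\xi\ne0,\label{eq:bias}\\
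\nu(|g|>t+k^{-2})&\le\nu'(|g|>t)+k^{-2}&&\text{if }\{\nu,\nu'\}=\{\mu,\mu_\Omega\},\ t\ge0,\ \|\hat g\|_1\le2.\label{eq:transfer}
\end{align}
The first bound follows from Hoeffding's inequality. For the second, let $a\in[0,2]$ be a multiple of $k^{-2}/2$. Let $\psi_a$ be the ramp that rises from $0$ at $a^2$ to $1$ at $(a+k^{-2}/2)^2$, which is $4k^4$-Lipschitz. The real function $|g|^2$ has Fourier $\ell_1$-norm at most $4$. Symmetrization and the contraction principle~\cite[Theorem 4.12]{LT91} then give
\[
\E\sup_g|(\mu_\Omega-\mu)(\psi_a(|g|^2))|=O\bigl(k^4\sqrt{n/|\Omega|}\bigr)=O(k^{-6}).
\]
Summing over the $O(k^2)$ values of $a$ and applying Markov's inequality proves~\eqref{eq:transfer}.

Fix such an $\Omega$. Let $\lambda_j=2^{-j}$ for $0\le j\le J:=\lfloor\log_2k\rfloor$. We will encode functions on $\Omega$ and subsets of $\Omega$ by self-delimiting binary strings, and we write $\cost(\cdot)$ for the length of the string. The decoding rule may depend on $\Omega$ and on our parameters, but not on $f$ or $Q$. A multiset of $t$ elements from a fixed set of size $4|\Omega|+1$ has cost $O(t\log k+n)$, because
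\begin{equation}\label{eq:multiset}
\binom{4|\Omega|+t}t\le k^{20t}(1+k^{-20})^{4|\Omega|+t}=\exp(O(t\log k+n)).
\end{equation}

The next claim adapts the descent of~\cite{BIK26} to a growing list of frequencies.

\begin{claim}\label{claim:descent}
Let $f\in\B$ and $K\ge2$, and let $\Lambda_0\subseteq\dots\subseteq\Lambda_J\subseteq G$ with $|\Lambda_J|\le Kk$. There are strings of lengths $\ell_0,\dots,\ell_J$ with
\[
\sum_j\lambda_j^2(\ell_0+\dots+\ell_j)=O(\log K\log k+n)
\]
such that, for each $j$, the first $j+1$ strings together with $K,\Lambda_0,\dots,\Lambda_j$ determine a function $g_j$ with $|g_j-f_{\Lambda_j}|\le\lambda_j$ on $\Omega$.
\end{claim}

\begin{proof}
Write $\hat f(\xi)=\sum_{z\in\{\pm1,\pm\ii\}}y_{\xi,z}z$ with $y\ge0$, $\sum y\le2$, and $\sum y^2\le1/k$. We process the levels $j=0,\dots,J$ in order. When $\xi$ enters the list, it receives four weights $u_{\xi,z}=1/(Kk)$. With sums taken over the current list, put
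\[
g=\sum u_{\xi,z}z\chi_\xi,\qquad\Phi=\sum\bigl(y\log(y/u)-y+u\bigr)\ge0.
\]
A new term of $\Phi$ is at most $y\log K+ky^2+u$, so all new terms together add at most $2\log K+5$.

At level $j$, let $\eta=\lambda_j/12$ and make the following moves for as long as possible.
\begin{itemize}
\item If $\sum u>3$, multiply all weights by $e^{-\eta}$. The change in $\Phi$ is at most $2\eta-3(1-e^{-\eta})\le-\eta/2$.
\item Otherwise, suppose $|f_{\Lambda_j}(x)-g(x)|>\lambda_j$ for some $x\in\Omega$. Choose $\sigma\in\{\pm1,\pm\ii\}$ with $\Re(\sigma(f_{\Lambda_j}(x)-g(x)))\ge\lambda_j/2$, and multiply each $u_{\xi,z}$ by $\exp(\eta\Re(\sigma z\chi_\xi(x)))$. Since $e^a\le1+a+a^2$ for $|a|\le1$, the change in $\Phi$ is at most $-\eta\lambda_j/2+3\eta^2$.
\end{itemize}
Each move lowers $\Phi$ by at least $\lambda_j^2/48$. So the numbers $t_j$ of moves satisfy $\sum\lambda_j^2t_j=O(\log K)$.

Let $g_j$ be the value of $g$ at the end of level $j$. The moves within a level commute, so it suffices to record their multiset. By~\eqref{eq:multiset}, $\ell_j=O(t_j\log k+n)$. Finally, $\sum_{j\ge i}\lambda_j^2\le2\lambda_i^2$.
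\end{proof}

Taking $\Lambda_j=G$ for all $j$, we obtain for every $f\in\B$ functions $g_j'$ with
\begin{equation}\label{eq:crude}
|f-g_j'|\le\lambda_j\text{ on }\Omega,\qquad\sum_j\lambda_j^2\cost(g_j')=O(L).
\end{equation}
If we skip the first few scales and allow some exceptional points, the cost becomes much smaller.

\begin{claim}\label{claim:scales}
For every $\eps>0$ there is $j_0$ such that, for large $k$, every $f\in\B$ has approximations $g_{j_0},\dots,g_J$ with
\[
\sum_{j\ge j_0}\lambda_j^2\cost(g_j)\le\eps L,\qquad
\sum_{j\ge j_0}\lambda_j^2\mu_\Omega(|f-g_j|>2\lambda_j)\le\frac\eps k.
\]
\end{claim}

\begin{proof}
We grow a list $\Lambda$, starting from the empty set. At level $j$, write $\lambda=\lambda_j$, let $Z=\{x\in\Omega:|f(x)-f_\Lambda(x)|>\lambda\}$, and let $\alpha=\mu_\Omega(Z)$. We repeat the step below while $\alpha\ge1/(k\lambda^2\log^2k)$, and then set $\Lambda_j=\Lambda$.

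For $x\in Z$ choose $\sigma(x)\in\{\pm1,\pm\ii\}$ with $\Re(\sigma(x)(f-f_\Lambda)(x))\ge\lambda/2$. Let $a_\xi$ be the average of $\sigma\chi_\xi$ over $Z$. Let $w(t)$ be the sum of $|\hat f(\xi)|$ over the $\xi\notin\Lambda$ with $|a_\xi|\ge t$. With $t$ running over the numbers $\lambda/4,\lambda/2,\lambda,\dots,1$,
\[
\frac\lambda2\le\sum_{\xi\notin\Lambda}|\hat f(\xi)||a_\xi|\le\frac\lambda4+\sum_t2t\,w(t).
\]
Hence $w(t)\ge(\lambda/t)^{3/2}/60$ for one of these $t$. By Hoeffding's inequality, some multiset of $O(n/t^2)$ pairs $(x,\sigma(x))$ estimates every $a_\xi$ within $t/4$. Add to $\Lambda$ all $\xi$ whose estimate has absolute value at least $t/2$. By~\eqref{eq:multiset}, the step is described by $O(L/t^2)$ bits.

Every $\xi$ with $|a_\xi|\ge t$ is added. Since $\|\hat f\|_1\le1$, the process terminates, and
\begin{equation}\label{eq:budget}
\sum_{\text{all steps}}(\lambda/t)^{3/2}\le60.
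\end{equation}
Every added $\xi$ has $|a_\xi|\ge t/4$. By~\eqref{eq:bias}, the Gram matrix in $L^2(\mu_\Omega)$ of at most $k^5$ characters has norm at most $2$, so $\sum|a_\xi|^2\le2/\alpha$ over any such collection. Also
\[
\frac{32}{\alpha t^2}\le32(\lambda/t)^2k\log^2k\le64(\lambda/t)^{3/2}k\log^2k<k^5.
\]
So the step adds at most $32/(\alpha t^2)$ elements, and~\eqref{eq:budget} gives $|\Lambda_J|\le3840k\log^2k$.

Apply Claim~\ref{claim:descent} with $K=3840\log^2k$. The strings have weighted length $O(\log k\log\log k+n)=o(L)$. The resulting functions satisfy
\[
\sum_j\lambda_j^2\mu_\Omega(|f-g_j|>2\lambda_j)\le\frac{J+1}{k\log^2k}=o(1/k).
\]

It remains to pay for the lists. Let $H$ and $m$ be large constants. Call a step \emph{light} if $t>H\lambda$ and \emph{heavy} otherwise. Including a step of level $i$ in the descriptions of all $g_j$ with $j\ge i$ adds $O((\lambda_i/t)^2L)$ to the weighted cost. By~\eqref{eq:budget}, the light steps add $O(H^{-1/2}L)$ in total, and there are at most $60H^{3/2}$ heavy steps.

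Call $j$ \emph{critical} if a heavy step occurs at some level $i$ with $j-m<i\le j$. At the levels that are not critical, the heavy steps add $O(H^{3/2}4^{-m}L)$ in total. Choose $H$, and then $m$, so that the two totals add up to at most $\eps L/4$.

There are at most $60H^{3/2}m$ critical levels. At each critical $j\ge j_0$, replace $g_j$ by the approximation from Claim~\ref{claim:net}, used with $\lambda=\lambda_j$ and with $\eps/(240H^{3/2}m)$ in place of $\eps$. This is possible if $j_0$ is large enough. By~\eqref{eq:transfer}, these levels add at most $\eps L/2$ and $\eps/(2k)$ to the two sums. Level numbers and separators take $O((j+1)n)$ bits at level $j$, and so have weighted cost $O(n)=o(L)$.
\end{proof}

We can now show that the sample measures small values accurately.

\begin{claim}\label{claim:small}
Let $0<\delta<1$.
\begin{enumerate}
\item[(a)] There is $\lambda\in(0,1)$ such that, with high probability, every $f\in\B$ satisfies
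\[
|(\mu_Q-\mu)(\min\{|f|^2,\lambda^2\})|\le\delta/k.
\]
\item[(b)] For every $\lambda'\in(0,1)$ there is $\beta\in(0,1)$ such that, with high probability, every $f\in\B$ with $\mu(|f|^4)\le\beta/k$ satisfies $(\mu+\mu_Q)(|f|>\lambda')\le\delta/k$.
\end{enumerate}
\end{claim}

\begin{proof}
Sampling without replacement does not increase exponential moments~\cite[Theorem 4]{H63}, so $\E e^{\theta|Q\cap Z|}\le\exp(q\mu_\Omega(Z)(e^\theta-1))$ for $Z\subseteq\Omega$. Apply Markov's inequality and sum over all strings. For each fixed real $\theta$, with probability $1-O(e^{-n})$, all encoded sets $Z$ satisfy
\begin{equation}\label{eq:chernoff}
\theta\mu_Q(Z)\le(e^\theta-1)\mu_\Omega(Z)+\frac{\cost(Z)+n}q.
\end{equation}

(a) Let $\eta>0$ be small and $\eps>0$ much smaller. Take $g_j$ from Claim~\ref{claim:scales} and $g_j'$ from~\eqref{eq:crude}, and let $\lambda=\lambda_{j_0}$, where we may assume $j_0\ge1$. Put $X_j=\{|g_j-g_j'|>3\lambda_j\}$. Then $|f-g_j|>2\lambda_j$ on $X_j$, and $|f-g_j|\le4\lambda_j$ on the rest of $\Omega$. Also $\sum\lambda_j^2\cost(X_j)=O(L)$. Using~\eqref{eq:chernoff} with $\theta=\log(1/\eps)$,
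\begin{equation}\label{eq:exceptions}
\sum_{j\ge j_0}\lambda_j^2(\mu_Q+\mu_\Omega)(X_j)=O\Bigl(\frac1{k\log(1/\eps)}\Bigr).
\end{equation}

For $\lambda_J/\eta\le t\le\lambda$, choose $j\in[j_0,J]$ with $\lambda_j\le\eta t<2\lambda_j$. Choose a multiple $t'$ of $\lambda_j$ in $[t-5\lambda_j,t-4\lambda_j]$, and let $Z=\{|g_j|>t'\}$. Then $\cost(Z)\le\cost(g_j)+O(n)$, and within $\Omega$,
\[
\{|f|>t\}\subseteq Z\cup X_j,\qquad Z\subseteq\{|f|>(1-9\eta)t\}\cup X_j.
\]
Apply~\eqref{eq:chernoff} with $\theta=\pm\eta$. For either ordering $(\nu,\nu')$ of $\mu_Q$ and $\mu_\Omega$, we get
\[
\nu(|f|>t)\le(1+2\eta)\nu'(|f|>(1-9\eta)t)+2(\mu_Q+\mu_\Omega)(X_j)+\frac{2\cost(g_j)+O(n)}{\eta q}.
\]
Integrate against $2t\,dt$. The values of $t$ belonging to a given $j$ have total weight at most $4\lambda_j^2/\eta^2$, and those below $\lambda_J/\eta$ have weight $o(1/k)$. Writing $F=\min\{|f|^2,\lambda^2\}$ and using~\eqref{eq:exceptions},
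\[
\nu(F)\le(1+O(\eta))\nu'(F)+O\Bigl(\frac1{k\eta^3\log(1/\eps)}\Bigr)+o(1/k).
\]
Integrating~\eqref{eq:transfer} gives $\mu_\Omega(F)=\mu(F)+O(k^{-2})$, and $\mu(F)\le1/k$. Choosing first $\eta$ and then $\eps$ proves (a).

(b) Choose $j$ with $\lambda_j\le\lambda'/4<2\lambda_j$, and let $Z=\{|g_j'|>3\lambda_j\}$. Within $\Omega$ we have $\{|f|>\lambda'\}\subseteq Z\subseteq\{|f|>2\lambda_j\}$. By~\eqref{eq:transfer}, $\mu_\Omega(Z)\le\beta/(k\lambda_j^4)+k^{-2}$. By~\eqref{eq:crude}, $\cost(Z)=O(\lambda_j^{-2}L)$. Now~\eqref{eq:chernoff} with $\theta=\log(1/\beta)$ gives $\mu_Q(Z)=O_{\lambda'}(1/(k\log(1/\beta)))$. The bound for $\mu$ is Markov's inequality. Take $\beta$ small.
\end{proof}

\subsection{Large Values}

The constant in Theorem~\ref{thm:main} comes from the following union bound over subspaces.

\begin{claim}\label{claim:cells}
Fix $K$. With high probability the following holds for every subspace $V$ with $k\le|V|\le Kk$. If $g:G\to[-K,K]$ is constant on the cells of $V$ and non-zero on at most $K$ of them, then
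\[
\mu_Q(g)\le\mu(e^g-1)+\frac{1+o(1)}{ck}.
\]
\end{claim}

\begin{proof}
Round $g$ up to multiples of $1/n$. This does not decrease the left side, and it changes the right side by $o(1/k)$. There are at most $4p^{j(n-j)}$ subspaces of dimension $j$, so there are $\exp(L+O_K(n))$ rounded functions. Each satisfies
\[
\E\exp(q\mu_Q(g))=\mu(e^g)^q\le\exp(q\mu(e^g-1)).
\]
By Markov's inequality, with high probability they all have $q\mu_Q(g)\le q\mu(e^g-1)+L+O_K(n)$.
\end{proof}

To reduce to such functions, we use the Balog--Szemer\'edi--Gowers theorem together with Ruzsa's form of Freiman's theorem (see~\cite[Chapters 2 and 5]{TV06}). Combined, they state the following. If $S\subseteq G$ has at least $\alpha|S|^3$ solutions to $\xi_1+\xi_2=\xi_3+\xi_4$, then some subspace of size at most $C|S|$ contains at least $|S|/C$ elements of $S$, where $C=C(\alpha,p)$.

\begin{claim}\label{claim:large}
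Let $0<\delta<1$, let $\lambda$ be as in Claim~\ref{claim:small}(a), and put $\varphi(z)=\max\{|z|^2-\lambda^2,0\}$. There is $K$ such that, with high probability, every $f\in\B$ admits a partition $G=S_0\cup\dots\cup S_m$ with the following properties. For $i\ge1$, the set $S_i$ lies in a subspace $V_i$ with $k\le|V_i|\le Kk$. The functions $f_i=f_{S_i}$ satisfy
\[
(\mu+\mu_Q)\Bigl(\Bigl|\varphi(f)-\sum_{i\ge1}\varphi(f_i)\Bigr|\Bigr)\le\frac\delta k.
\]
\end{claim}

\begin{proof}
Let $\lambda'=\delta\lambda^2/100$, and take $\beta$ from Claim~\ref{claim:small}(b) with $\delta/4$ in place of $\delta$. Start with $S_0=G$.

Suppose that $\mu(|f_0|^4)>\beta/k$, and put $H=256/\beta$. Every function satisfies $\mu(|g|^4)\le\|\hat g\|_1^2\|g\|_2^2$. So the part of $f_0$ with coefficients of absolute value above $H/k$ has fourth moment at most $1/(Hk)$, and so does the part with coefficients below $1/(Hk)$. The remaining part is supported on a set $S$ with $|S|\le Hk$, and has fourth moment at least $\beta/(16k)$. Thus $S$ has at least $\beta k^3/(16H^4)$ additive quadruples, and in particular $|S|=\Omega_\beta(k)$.

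By the quoted result, a subspace $V$ of size $O_\beta(k)$ carries $\Omega_\beta(1)$ of the $\ell_1$-norm of $\hat f_0$. Enlarge $V$ if necessary so that $|V|\ge k$, and split off $S_0\cap V$ as a new part. After at most $m_0=O_\beta(1)$ repetitions we have $\mu(|f_0|^4)\le\beta/k$.

Let $\eta=\lambda'/m_0$, and let $\gamma(\cdot)$ be a small positive function, chosen below. Suppose that $K_1k$ is our current bound on the sizes $|V_i|$. If $|V_i\cap V_j|>\gamma(K_1)k$ for some $i\ne j$, merge the two parts, give them the subspace $V_i+V_j$, and replace $K_1$ by $K_1^2/\gamma(K_1)$. After at most $m_0$ mergers, all intersections have size at most $\gamma k$, where $\gamma=\gamma(K_1)$. The final $K_1$ belongs to a finite set of constants that does not depend on $f$ or $k$.

The set $Z_i=\{|f_i|>\eta\}$ is a union of at most $K_1/\eta^2$ cells of $V_i$. For $i\ne j$, the space $V_i+V_j$ has a subspace $V$ with $k/\gamma\le|V|<pk/\gamma$, and $Z_i\cap Z_j$ is covered by $K_1^2/\eta^4$ cells of $V$. Apply Claim~\ref{claim:cells} to $\log(1/\gamma)$ times the indicator of such a cell. It shows that the cell has $\mu_Q$-measure $O(1/(k\log(1/\gamma)))$. Hence, if $\gamma(\cdot)$ is small enough, the set
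\[
X=\{|f_0|>\lambda'\}\cup\bigcup_{1\le i<j}(Z_i\cap Z_j)
\]
satisfies $(\mu+\mu_Q)(X)\le\delta/(2k)$.

On $X$ we use that $\varphi(f)$ and $\sum_{i\ge1}\varphi(f_i)$ both lie in $[0,1]$. At a point outside $X$ and outside every $Z_i$, both vanish. On $Z_i\setminus X$ only the $i$th term can be non-zero, and $|f-f_i|\le2\lambda'$. There the difference is at most $4\lambda'$, and it vanishes unless $|f|\ge\lambda/2$. So outside $X$ the difference is at most $16\lambda'\lambda^{-2}\min\{|f|^2,\lambda^2\}$. By Claim~\ref{claim:small}(a), this has integral at most $\delta/(2k)$ against $\mu+\mu_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale $v\neq0$ so that $\max\{\|v\|_1^2,k\|v\|_2^2\}=1$, and let $\hat f=v$. Decompose $f\in\B$ by Claim~\ref{claim:large}, and put $a_i=\|\hat f_i\|_1$. For $i\ge1$, the function $\varphi(f_i)/a_i^2$ takes values in $[0,1]$ and is non-zero on at most $K/\lambda^2$ cells of $V_i$. Apply Claim~\ref{claim:cells} to $\theta$ times this function. Since $e^{\theta y}-1\le(e^\theta-1)y$ for $y\in[0,1]$,
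\[
\theta\mu_Q(\varphi(f_i))\le(e^\theta-1)\mu(\varphi(f_i))+\frac{(1+o(1))a_i^2}{ck}.
\]
Sum over $i$, using $\sum a_i^2\le\|v\|_1^2$. Then add the contribution of $\min\{|f|^2,\lambda^2\}=|f|^2-\varphi(f)$, using Claim~\ref{claim:small}(a) and $\theta\le e^\theta-1$. The result is
\[
\theta\|Mv\|_2^2\le(e^\theta-1)\|v\|_2^2+\frac{\|v\|_1^2}{ck}+\frac{O_\theta(\delta)}k.
\]
Our scaling gives $1/k\le\|v\|_2^2+\|v\|_1^2/k$, so it remains to take $\delta$ small.
\end{proof}

\subsection{The Matching Lower Bound}

From now on $k=p^d$. Let $V,V'$ be independent uniformly random subspaces of dimension $d$, and let $I=\dim(V\cap V')$. For every fixed $C>0$,
\begin{equation}\label{eq:overlap}
\Pr[I\ge d-\sqrt d]\le e^{-L+o(L)},\qquad
\E\bigl[(e^{CLp^I/k}-1)\one_{1\le I<d-\sqrt d}\bigr]=o(1).
\end{equation}
For the first bound let $j=\lfloor\sqrt d\rfloor$. Given $V$, such a $V'$ is spanned by a subspace of codimension $j$ in $V$ and $j$ further vectors. This leaves at most $p^{2jn}=e^{o(L)}$ choices, out of at least $e^L$. For the second bound, the exponent is $O(ndp^{-\sqrt d})$. If $d>n/3$, this is $o(1)$. If $d\le n/3$, it is $o(n)$, while $\Pr[I\ge1]\le k^2/N\le N^{-1/3}$.

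The next claim shows that subspaces attain every value that Theorem~\ref{thm:main} allows.

\begin{claim}\label{claim:lower}
Fix $t\ge0$ with $h(t)<1/c$. With high probability, some subspace $V$ of size $k$ has $k\mu_Q(V^\perp)=(1+o(1))t$. For $t=0$ this means that $Q$ misses $V^\perp$.
\end{claim}

\begin{proof}
Let $X_V=q\mu_Q(V^\perp)$ and $Y_V=t^{X_V}(1+(t-1)/k)^{-q}$, where $0^0=1$. Then $\E Y_V=1$. Under the measure with density $Y_V$, the variable $X_V$ is binomial with mean $m=qt/(k+t-1)$. Let $Y_V'=Y_V\one_{|X_V-m|\le L^{2/3}}$. Then $\E Y_V'=1-o(1)$ by Chebyshev's inequality, and $Y_V'\le\exp(ch(t)L+o(L))$.

For fixed $V$ and $V'$, we have $\mu(V^\perp\cap V'^\perp)=p^I/k^2$, and therefore
\[
\E[Y_VY_{V'}]=\Bigl(1+\frac{(t-1)^2(p^I-1)}{(k+t-1)^2}\Bigr)^q.
\]
This equals $1$ if $I=0$, and is always at most $e^{CLp^I/k}$ for a constant $C$. When $I\ge d-\sqrt d$, we use $\E[Y_V'Y_{V'}']\le\exp(ch(t)L+o(L))$ instead.

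Let $\bar Y$ be the average of $Y_V'$ over all $V$. By~\eqref{eq:overlap} and $ch(t)<1$, we get $\E\bar Y^2\le1+o(1)$. Hence $\Pr[\bar Y>0]\ge(\E\bar Y)^2/\E\bar Y^2=1-o(1)$. Any $V$ with $Y_V'>0$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rip}]
Let $[t_-,t_+]$ be the interval in the statement. A $k$-sparse unit vector has $\|v\|_1^2\le k$. For $\theta=\log t_+$ we have $e^\theta-1+1/c=\theta t_+$, so Theorem~\ref{thm:main} gives $\|Mv\|_2^2\le t_++2\eps/\theta$. If $t_->0$, the choice $\theta=\log t_-$ gives $\|Mv\|_2^2\ge t_--2\eps/|\theta|$ in the same way. Here $\eps>0$ is arbitrary.

Conversely, $v=\one_V/\sqrt k$ has $\|Mv\|_2^2=k\mu_Q(V^\perp)$. By Claim~\ref{claim:lower}, these vectors come arbitrarily close to both endpoints. The last assertion follows because $h(1-\eps)>h(1+\eps)$.
\end{proof}

\section{Proof of the Hitting Time Result}

We first show that, already somewhat below the threshold, a kernel vector can obstruct recovery only if its support in $G$ contains an entire cell.

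\begin{claim}\label{claim:rigid}
There is $\delta>0$ such that for $q=\lfloor(1-\delta)kL\rfloor$ the following holds with high probability. Suppose that $f\ne0$ vanishes on $Q$, and that $\sum_{\xi\in S}|\hat f(\xi)|\ge\|\hat f\|_1/2$ for a set $S$ of size $\lceil k/2\rceil$. Then some subspace of size $k$ has a cell on which $f$ has no zero.
\end{claim}

\begin{proof}
Let $\delta$ be small. The implied constants below are absolute. Theorem~\ref{thm:main} with $\theta=\log\delta$ and $\eps=\delta$ gives $\|f\|_2^2\le(1+O(\delta))\|\hat f\|_1^2/k$. After scaling, we may assume that $f\in\B$ and $\sum_{\xi\in S}|\hat f(\xi)|\ge1/2-O(\delta)$.

Decompose $f$ by Claim~\ref{claim:large}. Since $f$ vanishes on $Q$, that claim and Claim~\ref{claim:small}(a) give
\begin{equation}\label{eq:kernel}
\sum_{i\ge1}\mu_Q(\varphi(f_i))\le\frac\delta k,\qquad
\sum_{i\ge1}\mu(\varphi(f_i))\ge\|f\|_2^2-\frac{2\delta}k.
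\end{equation}
Let $Z_i$ be the union of those cells of $V_i$ on which $|f_i|>\lambda$ and whose $\mu_Q$-measure is at most $\sqrt\delta/|V_i|$. There are at most $K/\lambda^2$ of them. Claim~\ref{claim:cells}, applied to $-\delta^{-1/4}\one_{Z_i}$, gives
\[
\mu(Z_i)\le(1+O(\delta^{1/4}))/k.
\]
By~\eqref{eq:kernel}, the other cells contribute at most $\sqrt\delta/k$ to $\sum\mu(\varphi(f_i))$. So the functions $g_i=f_i\one_{Z_i}$ satisfy $\sum\|g_i\|_2^2\ge\|f\|_2^2-3\sqrt\delta/k$. By orthogonality,
\[
\|f_0\|_2^2+\sum_{i\ge1}\|f_i-g_i\|_2^2\le3\sqrt\delta/k.
\]

Let $b=\max_i\mu(|g_i|)$, with $b=0$ if there are no parts. This bounds every Fourier coefficient of every $g_i$. As the sets $S_i$ are disjoint, Cauchy--Schwarz gives
\[
\frac12-O(\delta)\le|S|b+\bigl(3|S|\sqrt\delta/k\bigr)^{1/2}.
\]
Thus $b\ge(1-O(\delta^{1/4}))/k$. Take $i$ attaining the maximum. From $b\le\|\hat f_i\|_1\mu(Z_i)$ we get $\|\hat f_i\|_1\ge1-O(\delta^{1/4})$, so $|f-f_i|=O(\delta^{1/4})$ everywhere. It follows that $\mu(Z_i)\ge b$ and $\mu((1-|f|)\one_{Z_i})=O(\delta^{1/4})/k$. Put $\gamma=\delta^{1/8}$. By Markov's inequality,
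\[
Z=\{|f|\ge1-\gamma\}\quad\text{satisfies}\quad\mu(Z)\ge(1-O(\gamma))/k.
\]

For $x\in Z$ and $\hat f(\xi)\ne0$, let $e_\xi(x)$ be the unit complex number with the same argument as $\hat f(\xi)\chi_\xi(x)/f(x)$. Then
\[
\sum_\xi|\hat f(\xi)||e_\xi(x)-1|^2=2\|\hat f\|_1-2|f(x)|\le2\gamma.
\]
For $x,y,z\in Z$, the triangle inequality gives $\sum|\hat f(\xi)||e_\xi(x)\overline{e_\xi(y)}e_\xi(z)-1|^2\le18\gamma$. Hence
\[
|f(x-y+z)|\ge\|\hat f\|_1-9\gamma\ge1-10\gamma.
\]
Fix $z\in Z$ and let $H=Z-Z$. Since $|f|\ge1-10\gamma$ on $z+H$ and $\|f\|_2^2\le1/k$, we have
\[
\mu(Z)\le\mu(H)\le(1+O(\gamma))/k<\tfrac32\mu(Z).
\]

This forces $H$ to be a subspace. Indeed, for $x,y\in Z$, the subsets $x-Z$ and $y-Z$ of $H$ share more than $|Z|/2$ points. So every element of $H$ has more than $|Z|/2$ representations as a difference of two elements of $Z$. Any two elements of $H$ then have representations with the same first term, and their difference lies in $H$.

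Now $\mu(H)$ is a power of $p$, so it equals $1/k$ when $\delta$ is small. Thus $z+H$ is the required cell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
If $Q$ fails to shatter a subspace of size $k$, the Fourier transform of the indicator of a missed cell is a $k$-sparse kernel vector. A $k$-sparse kernel vector is the difference of two $\lceil k/2\rceil$-sparse vectors with the same image. Hence $\tau_1\le\tau_2\le\tau_3$ always. We have $\log\Gamma=(1+o(1))L$. A union bound and Claim~\ref{claim:lower} with $t=0$ show that $\tau_1=(1+o(1))kL$ with high probability.

So we may assume that $\tau_1>\lfloor(1-\delta)kL\rfloor$, and that the conclusion of Claim~\ref{claim:rigid} holds for the first $\lfloor(1-\delta)kL\rfloor$ rows. Let $\hat f\ne0$ be in the kernel at time $\tau_1$. Then $f$ has a zero in every cell of every subspace of size $k$. By the claim, every set of $\lceil k/2\rceil$ coordinates carries less than half of $\|\hat f\|_1$. The triangle inequality now gives $\|v+\hat f\|_1>\|v\|_1$ for every $\lceil k/2\rceil$-sparse $v$. Thus $\tau_3\le\tau_1$.

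It remains to find the law of $\tau_1$ when $k\ge\log^2N$, in which case $L=o(k)$. Draw a Poisson number of rows with mean $q=k(\log\Gamma+t)$. Its standard deviation is $o(k)$, so by monotonicity it suffices to prove the limit in this model. Here the points of $G$ are missed independently.

Let $X_1,\dots,X_\Gamma$ indicate which cells are missed, so that $\E X_i=e^{-t}/\Gamma$. We use a covariance argument in the style of~\cite{N80}. The variables $X_j$, $\max_{i<j}X_i$, and $\sum_{i<j}X_i-\max_{i<j}X_i$ are increasing functions of the set of missed points. By Harris's inequality,
\[
0\le\Cov\Bigl(\max_{i<j}X_i,X_j\Bigr)\le\sum_{i<j}\Cov(X_i,X_j).
\]
A cell of $V$ and a cell of $V'$ intersect in measure at most $p^I/k^2$, and distinct cells of one subspace are disjoint. Telescoping over $j$ therefore gives
\[
\Bigl|\Pr\Bigl[\sum_iX_i=0\Bigr]-\Bigl(1-\frac{e^{-t}}\Gamma\Bigr)^\Gamma\Bigr|
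\le\sum_{i<j}\Cov(X_i,X_j)\le e^{-2t}\,\E\bigl[(e^{qp^I/k^2}-1)\one_{I<d}\bigr].
\]
The case $I=0$ contributes $o(1)$, because $q=o(k^2)$. By~\eqref{eq:overlap}, the range $1\le I<d-\sqrt d$ contributes $o(1)$, and the remaining range contributes at most $e^{-L+L/p+o(L)}=o(1)$.
\end{proof}

\begin{remark}
If $k$ is not a power of $p$, Theorem~\ref{thm:main} still shows that $(1+o(1))kL/h(1+\eps)$ rows suffice, even for all $v$ with $\|v\|_1^2\le k\|v\|_2^2$. Rounding $k$ down to a power of $p$ gives a lower bound within a factor $p+o(1)$ of this. We do not determine the exact constant for such $k$. The proofs also need $p$ to be fixed, so they do not address the Fourier matrix of a large cyclic group.
\end{remark}

\end{document}
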